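# Exact crossover from percolation to Anderson localization in one-dimensional speckle potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical particle percolates through a one-dimensional red speckle potential only if its energy exceeds the upper bound $V_0$ of the potential. Quantum mechanics rounds this transition. The existing theory of the rounding multiplies the mean transmissions of individual barriers. Here we solve the problem from the Schrödinger equation, for a small effective Planck constant and throughout the critical energy window. We prove that the transmission has a universal limit law, which obeys a Dorokhov-Mello-Pereyra-Kumar (DMPK) equation with jumps, and we compute all its moments. We also determine the decay length $\chi$ of the mean transmission, with the infinite-size limit taken first. It exceeds the independent-barrier value throughout the window, by a factor that is about $3.27$ at the threshold and tends to $4$ above it. Below the threshold, the first quantum correction to $\chi$ is linear rather than quadratic in $\hbar$. The transmission distribution there approaches a $1/[T(1-T)]$ profile instead of the diffusive bimodal law.

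## 1. Introduction

Interference localizes waves in one-dimensional (1D) random media [1], as observed with ultracold atoms in optical speckles [2]. A red-detuned speckle is bounded from above, so it also has a classical percolation threshold, at $E=V_0$. It is therefore a natural setting in which to follow a classical critical point into the quantum regime.

Vrech, Major, Delande, Filoche and Cherroret recently took up this question [3]. They described the potential as a sequence of parabolic barriers, with the statistics found in Ref. [4], and neglected multiple reflections between them. This gives $\langle T\rangle\simeq\langle T_b\rangle^{N_b}$ for $N_b$ barriers of transmission $T_b$, and hence a formula for the decay length of $\langle T\rangle$. Below the threshold they also proposed the bimodal law $P(T)\propto 1/(T\sqrt{1-T})$. They conjectured that the crossover does not depend on the disorder correlation function, and asked whether a generalized DMPK equation describes it.

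Multiple reflections are well understood when the scatterers are *assumed* to be separated by independent, uniform phases. Weak scatterers lead to diffusion on the hyperbolic plane [5–7]. Strong ones can be treated with Legendre functions [8–10], and the mean transmission then decays at a rate set by an elliptic integral [9,10]. That the higher moments share this rate is also known [10,11]. We use this machinery without claiming it as new. Rigorous diffusion limits exist for weak uncorrelated disorder [12]. For smooth random potentials, semi-classical estimates have been made above the barriers [13] and in the tunneling regime [14].

In this work we start from the speckle potential itself and assume nothing about independent barriers or random phases. We prove two theorems. The first gives the full transmission statistics on the critical length scale. The second gives the decay rate of every positive moment of $T$ when $L\to\infty$ is taken before $\hbar\to0$. It requires a separate argument, because these moments are dominated by exponentially rare samples and the speckle correlations have infinite range. The results correct both predictions of Ref. [3], confirm the conjectured universality for a broad class of correlations, and supply the generalized DMPK equation.

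Section 2 defines the model. Section 3 derives the scaling limit of the transmission. The localization length is obtained in Sec. 4 and the transmission distribution is analyzed in Sec. 5. Two appendices complete the proofs.

## 2. Semi-classical transport in 1D red speckle potentials

### 2.1 Speckle disorder and critical window

We write the potential as
$$
V(x)=V_0\left[1-|\mathcal E(x/\sigma)|^2\right],\qquad \mathcal E(x)=\int w(x-y)\,dW(y), \tag{1}
$$
where $W$ is a complex Brownian motion with $\langle|dW|^2\rangle=dy$. The kernel $w$ is any smooth real function satisfying
$$
\int w^2=1,\qquad \int w'^2=\tfrac12,\qquad |w^{(j)}(x)|\le Ce^{-2cx^2}\quad(j\le4)
$$
for some $c>0$. The second condition defines $\sigma$. The choice $w=\pi^{-1/4}e^{-x^2/2}$ gives the model of Ref. [3], in which $\langle V(x)V(0)\rangle=V_0^2e^{-x^2/2\sigma^2}$.

We use units $m=\sigma=V_0=1$ and write $h$ for $\hbar_{\rm eff}=\hbar/(\sigma\sqrt{mV_0})$. The scaling variables are
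$$
\eta=\frac{E-V_0}{hV_0},\qquad \tau=\sqrt h\,\frac L\sigma . \tag{2}
$$
Throughout, $h\to0$ at fixed $\eta\in\mathbb R$. Constants $C$ may depend on $w$, $\eta$ and the order of the moment considered.

The Schrödinger equation is $h^2\psi''+p^2\psi=0$, with $p^2=2(|\mathcal E|^2+\eta h)$. Introduce the positive momentum $\kappa=[2(|\mathcal E|^2+h)]^{1/2}$ and the vector $Y=(\sqrt\kappa\,\psi,\;h\psi'/\sqrt\kappa)^{\sf T}$. Then
$$
Y'=\left[\frac\kappa h\,\mathsf J+\frac{\kappa'}{2\kappa}\,\mathsf S+\frac{2(1-\eta)}{\kappa}\,\mathsf N\right]Y, \tag{3}
$$
where $\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, $\mathsf S=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$ and $\mathsf N=\begin{pmatrix}0&0\\1&0\end{pmatrix}$. Let $M(y,x)\in SL_2(\mathbb R)$ be the propagator from $x$ to $y$. Since $\mathsf J$ generates the rotations $R(\theta)=e^{\theta\mathsf J}$,
$$
\|M(y,x)\|\le\exp\Big|\int_x^y g\,\Big|,\qquad g=C\,\frac{1+|\mathcal E'|}{\kappa}. \tag{4}
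$$
The variables $\mathcal E(x)$ and $\mathcal E'(x)$ are independent and $\langle|\mathcal E|^{-1}\rangle<\infty$, so $\langle g\rangle$ is bounded uniformly in $h$.

We attach leads with the matched momenta $\kappa(0)$ and $\kappa(L)$, which avoids spurious reflections at the edges. For $M=M(L,0)$, the transmission is
$$
T=\frac1{1+\lambda},\qquad 1+2\lambda=\tfrac12\,{\rm tr}\,M^{\sf T}M . \tag{5}
$$

### 2.2 Barrier statistics

Barriers near the threshold occur where the complex curve $\mathcal E(x)$ passes within a distance of order $\sqrt h$ of zero. Let $\sqrt h\,u$ be the signed impact parameter and $\omega/\sqrt2$ the speed of the curve. On the scale $x=\sqrt h\,y$, a straight passage gives
$$
\psi_{yy}+[2(\eta+u^2)+\omega^2y^2]\psi=0 . \tag{6}
$$
The exact transmission of this parabolic barrier is [15]
$$
T_b=\frac1{1+\lambda_b},\qquad \lambda_b=e^{-2\pi(\eta+u^2)/\omega}. \tag{7}
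$$
We show in Sec. 3.1 that such passages occur, per unit $\tau$, with intensity
$$
d\mu=\frac{\sqrt2}{\pi}\,\omega^2e^{-\omega^2}\,d\omega\,du,\qquad \omega>0,\ u\in\mathbb R. \tag{8}
$$
This agrees with the distribution of maxima used in Refs. [3,4], with the prefactor $\rho\simeq0.2840$ of Ref. [3] replaced by $1/(2\sqrt\pi)\simeq0.2821$. We use the latter value in all comparisons.

The measure $\mu$ is infinite, but $\int\min(1,\lambda_b)\,d\mu<\infty$. The density of $y=\ln\lambda_b$ under $\mu$ is
$$
\nu(y)=\frac{\sqrt2}{2\pi^2}\int_0^\infty\omega^3e^{-\omega^2}\Big(-\eta-\frac{\omega y}{2\pi}\Big)_+^{-1/2}d\omega, \tag{9}
$$
where the integrand is zero when the bracket is negative.

### 2.3 Legendre functions

For $0<{\rm Re}\,q<1$, and with $v_\theta=(\cos\theta,\sin\theta)^{\sf T}$, define
$$
\Phi_q(M)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\|Mv_\theta\|^{-2q}=P_{-q}(1+2\lambda). \tag{10}
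$$
We also write $\Phi_q(\lambda)$. The Legendre equation reads $[\lambda(1+\lambda)\Phi_q']'=-q(1-q)\Phi_q$. Together with Eq. (10), it gives
$$
\Phi_q=\Phi_{1-q},\qquad|\Phi_q|\le\Phi_{{\rm Re}\,q}\le1,\qquad|1-\Phi_q|\le|q(1-q)|\,\lambda . \tag{11}
$$
For real $q$, multiplying $M$ on either side by $U\in SL_2(\mathbb R)$ changes $\Phi_q$ by a factor between $\|U\|^{-2q}$ and $\|U\|^{2q}$. We refer to this as the *stability* of $\Phi_q$.

We need two classical identities, both given in Ref. [10]. They are the product formula and the Mehler-Fock representation for $n\ge1$:
$$
\int_0^{2\pi}\frac{d\theta}{2\pi}\,\Phi_q\big(M_2R(\theta)M_1\big)=\Phi_q(M_2)\Phi_q(M_1), \tag{12}
$$
$$
T^n=\int_0^\infty m_n(k)\,\Phi_{1/2+ik}(\lambda)\,dk,\qquad m_n(k)=2k\tanh(\pi k)\left|\frac{\Gamma(n-\frac12+ik)}{\Gamma(n)}\right|^2 . \tag{13}
$$
All our results are expressed through one function,
$$
\Psi(q)=\int\big[1-P_{-q}(1+2\lambda_b)\big]\,d\mu . \tag{14}
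$$
By Eq. (11), it is analytic for $0<{\rm Re}\,q<1$ and symmetric about $q=1/2$. It depends on $\eta$ but not on $w$.

## 3. Scaling limit of the transmission

### 3.1 Short samples

We first bound the reflection produced between barriers. Suppose that $|\mathcal E|\ge A\sqrt h$ on $[x,y]$, with $A^2\ge2|\eta|+2$. Put $\theta=h^{-1}\int p$ and $f=\sqrt p\,\psi$. The Liouville transformation [16] gives
$$
f_{\theta\theta}+\big[1+h^2p^{-3/2}(p^{-1/2})''\big]f=0 .
$$
The vector $(f,f_\theta)$ differs from $Y$ by a matrix $1+O\big(h(1+|\mathcal E'|)/|\mathcal E|^2\big)$. Gronwall's inequality then yields
$$
\|M(y,x)-R(\theta)\|\le e^{C\Sigma}-1, \tag{15}
$$
$$
\Sigma=h\sum_{\text{ends}}\frac{1+|\mathcal E'|}{|\mathcal E|^2}+h\int_x^y\left(\frac{|\mathcal E'|^2}{|\mathcal E|^3}+\frac{|\mathcal E''|}{|\mathcal E|^2}\right).
$$

Fix a real $q\in(0,1)$ and let $F_h(L)=\langle\Phi_q(M(L,0))\rangle$.

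**Lemma 1.** *If $\sqrt hL\to\tau$, then $\limsup_{h\to0}|1-F_h(L)-\tau\Psi(q)|=o(\tau)$ as $\tau\to0$.*

*Proof.* Call a connected component of $\{x:|\mathcal E(x)|<A\sqrt h\}$ a *core*. With probability tending to one, neither end of the sample lies in a core, and the two ends contribute $o(1)$ to $\Sigma$.

*Counting cores.* We apply Rice's formula [17] to the entrances of $\mathcal E$ into the disk of radius $A\sqrt h$. The density of $\mathcal E$ on the circle is $e^{-A^2h}/\pi$. Arc length times inward speed equals $|\mathcal E'|\sqrt h\,du$. The variable $\omega=\sqrt2|\mathcal E'|$ is independent of $\mathcal E$ and has density $2\omega e^{-\omega^2}$. The mean number of entrances with parameters in $du\,d\omega$ is therefore $\sqrt hL\,e^{-A^2h}d\mu$, for $|u|<A$. Seen from an entrance, the rest of the field has its ordinary Gaussian law conditioned on $\mathcal E$ and $\mathcal E'$ there [18].

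*Two or more cores.* Let $N$ be the number of entrances, and fix $\delta>0$. Since $(|\mathcal E|^2)''=2|\mathcal E'|^2+2\,{\rm Re}\,\bar{\mathcal E}\mathcal E''$, the function $|\mathcal E|^2$ is strictly convex within a distance $\delta$ of an entrance. The exceptional conditional probability $\epsilon_\delta$ tends to zero with $\delta$, uniformly for small $h$. Convexity excludes a second entrance in this range.

Beyond the distance $\delta$, the conditional variance of $\mathcal E$ is bounded below. Rice's formula then bounds the conditional mean number of further entrances by $C_\delta(1+\omega)A\tau$. Hence
$$
\limsup_{h\to0}\,\langle N\,1_{N\ge2}\rangle\le CA\tau\,(\epsilon_\delta+C_\delta A\tau).
$$
As $\delta$ is arbitrary, this is $o(\tau)$.

*Outside the cores.* We have $\langle|\mathcal E|^{-3}1_{|\mathcal E|>A\sqrt h}\rangle\le2/(A\sqrt h)$, while the term with $\mathcal E''$ averages to $O(\ln(1/h))$. The integrals in $\Sigma$ thus have total mean at most $C\tau/A+o(1)$. Each core edge contributes $(1+|\mathcal E'|)/A^2$, and by Rice's formula these terms have total mean at most $C\tau/A$. By stability and $\Phi_q\le1$, replacing all outer propagators by rotations changes $F_h$ by $O(\tau/A)+o(1)$.

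*Inside a core.* On the scale $x=\sqrt h\,y$, the field $\mathcal E/\sqrt h$ converges to a linear function, which crosses the circle transversally. The core propagator therefore converges to that of Eq. (6) along the chord. On the two half-lines outside the chord, Eq. (15) holds for the linear field with $\Sigma\le C(1+\omega)/A^2$. Hence $\Phi_q$ of the chord differs from $\Phi_q(\lambda_b)$ by at most $C(1+\omega)/A^2$. This error integrates to $O(1/A)$ over $|u|<A$.

Collecting these estimates, we find for $h\to0$
$$
1-F_h=\tau\int_{|u|<A}[1-\Phi_q(\lambda_b)]\,d\mu+O(\tau/A)+o(\tau).
$$
Dividing by $\tau$ and letting first $\tau\to0$, then $A\to\infty$, proves the lemma. ∎

### 3.2 Phase randomization

Random phases come from the following observation. A change of order $h$ in one Gaussian degree of freedom shifts the accumulated phase by an amount of order one, while leaving the barriers and the probability weight almost unchanged. Averaging over a single parameter is a familiar device in localization theory [19].

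Let $\Lambda\supset[0,1]$ be an interval with integer or infinite endpoints. Write $\mathcal E_\Lambda$ for the field (1) generated only by the noise in $\Lambda$, and $M_\Lambda$ for its propagator. We single out $\zeta={\rm Re}[W(1)-W(0)]$, which enters the field through the term
$$
\zeta\varphi(x),\qquad \varphi(x)=\int_0^1w(x-y)\,dy .
$$
Decompose it as $\zeta=\zeta_0+ht$, with $\zeta_0\in h^{3/4}\mathbb Z$ and $0\le t<h^{-1/4}$. Let $\langle\cdot\rangle_t$ be the conditional average over $t$, with everything else fixed.

Set $\ell=\ln(1/h)$. For $x_-\le-\ell$ and $x_+\ge\ell$, define the *independent* matrices
$$
M_-=M_{\Lambda\cap(-\infty,0]}(-\ell,x_-),\qquad M_+=M_{\Lambda\cap[1,\infty)}(x_+,\ell).
$$

**Lemma 2.** *There is an event, "the origin is good for $\Lambda$", which does not depend on $t$ and has probability $1-o(1)$ for $\Lambda=\mathbb R$. On this event, for real $q\in(0,1)$:*

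*(a) $M_\Lambda(y,x)$ is within $o(1)$ of a rotation for $x,y\in[-\ell,\ell]$;*

*(b) $\Phi_q(M_\Lambda(x_+,\ell))=[1+o(1)]\,\Phi_q(M_+)$, and likewise on the left;*

*(c) $\langle\Phi_q(M_\Lambda(x_+,x_-))\rangle_t=[1+o(1)]\,\Phi_q(M_+)\Phi_q(M_-)$.*

*The errors are deterministic and uniform in $\Lambda$ and $x_\pm$.*

The proof is given in Appendix A. The errors are *relative*, however long the two sides are. This will allow us to treat exponentially small averages in Sec. 4.

### 3.3 The limit law

**Theorem 1.** *Let $h\to0$ with $\eta$ fixed and $\sqrt hL\to\tau>0$. For $0<{\rm Re}\,q<1$,*
$$
\langle P_{-q}(2/T-1)\rangle\to e^{-\tau\Psi(q)} . \tag{16}
$$
*The transmission converges in distribution to a law independent of $w$, with moments*
$$
\langle T^n\rangle=\int_0^\infty m_n(k)\,e^{-\tau\Psi(1/2+ik)}\,dk,\qquad n=1,2,\dots \tag{17}
$$

*Proof.* Take $q$ real, and place the origin at the junction of two samples whose lengths $L_1,L_2$ are of order $h^{-1/2}$. Lemma 2, the independence of $M_\pm$ and the bound $\Phi_q\le1$ give
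$$
F_h(L_1+L_2)=F_h(L_1)F_h(L_2)+o(1).
$$
Thus $F_h(L)=F_h(L/n)^n+o(1)$ for every fixed $n$. Letting $h\to0$ and then $n\to\infty$, Lemma 1 gives Eq. (16) for real $q$.

The left side of Eq. (16) is analytic and bounded by one in the strip, so Vitali's theorem extends the convergence to complex $q$. Equation (17) follows from Eq. (13) by dominated convergence. Since $0\le T\le1$, convergence of the moments implies convergence in distribution. ∎

## 4. Semi-classical localization length

### 4.1 Infinite-size limit

The localization length $\chi$ describes the decay of $\langle T\rangle$ as $L\to\infty$ at fixed $h$. Theorem 1 alone does not determine it, since it concerns the opposite order of limits. Let $\gamma_q^+(h)$ and $\gamma_q^-(h)$ be the upper and lower limits of $-L^{-1}\ln\langle T^q\rangle$ as $L\to\infty$.

**Theorem 2.** *For every $\eta\in\mathbb R$ and $q>0$,*
$$
\lim_{h\to0}\frac{\gamma_q^\pm(h)}{\sqrt h}=\Psi\big(\min(q,\tfrac12)\big). \tag{18}
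$$
*The same holds for leads of any fixed nonzero momentum.*

The proof is given in Appendix B. For $q=1$, we use $\Phi_{1/2}=(2/\pi)\sqrt T\,K(\sqrt{1-T})$, where $K$ is the complete elliptic integral as a function of its modulus. We obtain
$$
\boxed{\ \frac\sigma\chi\simeq\frac{\sqrt{2\hbar_{\rm eff}}}{\pi}\int_{-\infty}^\infty\!du\int_0^\infty\!d\omega\;\omega^2e^{-\omega^2}\left[1-\frac2\pi\sqrt{T_b}\;K\!\left(\sqrt{1-T_b}\right)\right]\ } \tag{19}
$$
with $T_b$ given by Eq. (7). The ratio of the two sides tends to one as $\hbar_{\rm eff}\to0$.

### 4.2 Comparison with independent barriers

In the critical window, the formula of Ref. [3] reduces to
$$
\frac\sigma{\chi_0}=\sqrt h\int(1-T_b)\,d\mu . \tag{20}
$$
Gauss's formula gives $\Phi_{1/2}=\sqrt T/{\rm AGM}(1,\sqrt T)$, where AGM is the arithmetic-geometric mean. For $0<T<1$ this implies $T<\Phi_{1/2}<T^{1/4}<1-(1-T)/4$. Therefore, for every $\eta$,
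$$
\chi_0<\chi<4\chi_0 . \tag{21}
$$

The length $\chi_0$ still has an exact meaning. Equations (13) and (17) show that $-\partial_\tau\langle T\rangle|_{\tau=0}=\int(1-T_b)\,d\mu$, so $\chi_0$ gives the *initial slope* of $\langle T\rangle$. For large $\tau$, the integral (17) is instead dominated by small $k$, and Laplace's method gives
$$
\langle T\rangle\sim\frac{\pi^{5/2}}{2}\,(b\tau)^{-3/2}\,e^{-L/\chi},\qquad b=-\tfrac12\Psi''(\tfrac12)>0 . \tag{22}
$$

This distinction plausibly explains the numerical agreement reported in Ref. [3], whose fits used $L\le100\sigma$. At the threshold and for $\hbar_{\rm eff}=0.01$, the formulas below give $\chi_0\simeq113\sigma$ and $\chi\simeq370\sigma$. Those samples are shorter than both lengths.

### 4.3 Asymptotic regimes

In what follows, limits in $\eta$ are taken after $h\to0$. For $\eta\ge0$ we have $\lambda_b\le1$, and
$$
\int\lambda_b^n\,d\mu=\frac1{\pi\sqrt n}\int_0^\infty\omega^{5/2}e^{-\omega^2-2\pi n\eta/\omega}\,d\omega . \tag{23}
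$$

#### 4.3.1 Above the threshold

As $\eta\to+\infty$, the $n=2$ integral is negligible compared with the $n=1$ integral. Since $1-\Phi_{1/2}=\lambda/4+O(\lambda^2)$, we have $\chi/\chi_0\to4$. The saddle point $\omega=(\pi\eta)^{1/3}$ gives
$$
\frac\chi\sigma\simeq\frac{4\sqrt{3\pi}}{\sqrt h\,(\pi\eta)^{5/6}}\;e^{3(\pi\eta)^{2/3}} . \tag{24}
$$
The stretched exponential of Ref. [3] is confirmed, with a prefactor four times larger.

#### 4.3.2 At the threshold

We integrate the alternating series $\Phi_{1/2}=\sum_n\binom{2n}{n}^2(-\lambda/16)^n$ term by term at $\eta=0$. This gives
$$
\frac\sigma\chi\simeq\sqrt h\;\frac{\Gamma(7/4)}{2\pi}\sum_{n\ge1}\frac{(-1)^{n-1}}{16^n\sqrt n}\binom{2n}{n}^2 . \tag{25}
$$
The sum is approximately $0.185$. For $\chi_0$ it is replaced by $(1-\sqrt2)\zeta(1/2)\simeq0.605$. Hence $\chi\simeq37\,\sigma/\sqrt h$, whereas $\chi_0\simeq11.3\,\sigma/\sqrt h$. The ratio is about $3.27$.

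#### 4.3.3 Below the threshold

For $\eta<0$, the classically opaque barriers are those with $\lambda_b>1$. Their intensity is $\sqrt{|\eta|/2\pi}$, which gives the classical length $\chi_{\rm cl}=\sigma\sqrt{2\pi V_0/(V_0-E)}$. We subtract this contribution, with $\Theta$ the Heaviside function:
$$
\Psi(\tfrac12+ik)=\sqrt{\frac{|\eta|}{2\pi}}-\int\nu(y)\left[\Phi_{1/2+ik}(e^y)-\Theta(-y)\right]dy .
$$
The bracket is bounded by $C(1+k^2)e^{-|y|/4}$. By Eq. (9), for $|y|\le|\eta|^{1/2}$,
$$
\nu(y)=\frac{\sqrt2}{4\pi^2\sqrt{|\eta|}}\,\big[1+O(|y/\eta|)\big].
$$
Larger $|y|$ contribute exponentially little, because $\nu\le\nu(0)$ for $y<0$ and the total weight of $y>0$ is $O(\sqrt{|\eta|})$. Therefore, as $\eta\to-\infty$,
$$
\Psi(\tfrac12+ik)=\sqrt{\frac{|\eta|}{2\pi}}\left[1-\frac{I(k)}{2\pi^{3/2}|\eta|}+O\!\left(\frac{1+k^2}{\eta^2}\right)\right], \tag{26}
$$
where $I(k)=\int[\Phi_{1/2+ik}(e^y)-\Theta(-y)]\,dy$. The Mellin transform
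$$
\int_0^\infty\lambda^{z-1}\Phi_{1/2}\,d\lambda=\frac{\Gamma(z)\Gamma(\frac12-z)^2}{\pi\,\Gamma(1-z)}=\frac1z+4\ln2+O(z)
$$
gives $I(0)=4\ln2$. We conclude that
$$
\frac1\chi\simeq\frac1{\chi_{\rm cl}}\left[1-\frac{2\ln2}{\pi^{3/2}}\,\frac{\hbar_{\rm eff}V_0}{V_0-E}+O(\eta^{-2})\right]. \tag{27}
$$
The percolation length is recovered, but the first correction is linear in $\hbar_{\rm eff}$. In Eq. (20) this term vanishes, because tunneling and above-barrier reflection cancel at first order. Multiple reflections remove the cancellation.

## 5. Statistics of transmission

### 5.1 A DMPK equation with jumps

Adding a barrier with a random phase maps $\lambda$ to
$$
\lambda'=\lambda+\lambda_b+2\lambda\lambda_b+2\sqrt{\lambda(1+\lambda)\lambda_b(1+\lambda_b)}\,\cos\theta .
$$
By Eq. (12), the average of $\Phi_q(\lambda')$ over $\theta$ is $\Phi_q(\lambda)\Phi_q(\lambda_b)$. Equations (13) and (17) then show that the limit law satisfies
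$$
\partial_\tau\langle f(\lambda)\rangle=\int d\mu\int_0^{2\pi}\frac{d\theta}{2\pi}\,\big\langle f(\lambda')-f(\lambda)\big\rangle \tag{28}
$$
for every polynomial $f$ in $T=1/(1+\lambda)$. This is the generalized DMPK equation of the crossover.

Equivalently, consider a Poisson sequence of barriers with intensity $\tau\mu$, restricted to $|u|<A$ and separated by independent uniform phases. Its average of $\Phi_q$ is $\exp[-\tau\int_{|u|<A}(1-\Phi_q)\,d\mu]$, so its transmission converges to our limit law as $A\to\infty$. With $\lambda=\sinh^2(r/2)$, this is a random walk on the hyperbolic plane with steps of length $r_b$ in uniform directions.

### 5.2 Almost perfect transmission

For all $\eta$ and $\tau>0$, the limit law satisfies
$$
\ln{\rm Prob}(1-T<\epsilon)\sim-\tau\,\frac{\Gamma(7/4)}{\pi^{3/2}}\sqrt{\ln(1/\epsilon)},\qquad\epsilon\to0 . \tag{29}
$$
Indeed, by Eq. (8), the right side is asymptotic to $-\tau\mu(\lambda_b>\epsilon)$. Fix a small $\delta>0$.

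For the lower bound, forbid all barriers with $\lambda_b>\epsilon^{1+\delta}$. Since $\nu$ is bounded as $y\to-\infty$, the remaining steps have mean total length $O(\epsilon^{(1+\delta)/2})$. Thus $1-T<\epsilon$ with conditional probability tending to one.

For the upper bound, suppose that some barrier has $\lambda_b>\epsilon^{1-\delta}$. By Eq. (12) the order of the steps does not affect the law, so we may take this step last. The relation
$$
\cosh r'=\cosh(r-r_b)+(1+\cos\theta)\sinh r\sinh r_b
$$
shows that $1-T<\epsilon$ then requires $1+\cos\theta\le C\epsilon^\delta$. This has probability $O(\epsilon^{\delta/2})$, which is negligible on the scale of Eq. (29). Letting $\delta\to0$ completes the argument.

The probability (29) decays more slowly than any power of $\epsilon$, whereas the bimodal law would give $\sqrt\epsilon$. That law is therefore not the semi-classical limit for any $\eta$ or $\tau$. It may still be a useful fit over a restricted range of $T$.

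### 5.3 Subcritical regime

Let $\eta\to-\infty$ at fixed $s=L/\chi_{\rm cl}$. Equation (26) gives $\langle T^n\rangle\to e^{-s}$ for all $n\ge1$, which is the classical law with peaks at $T=0$ and $T=1$.

To find the weight between the peaks, we insert Eq. (26) into Eq. (17). The constant term drops out of $\langle T^n-T^{n+1}\rangle$, because $\int(m_n-m_{n+1})\,dk=0$. By dominated convergence and Eq. (13),
$$
|\eta|\,\langle T^n(1-T)\rangle\to\frac{se^{-s}}{2\pi^{3/2}}\int T^n(1-T)\,d\ln\lambda=\frac{se^{-s}}{2\pi^{3/2}}\int_0^1T^{n-1}dT .
$$
All moments of the measure $|\eta|\,T(1-T)P(T)\,dT$ thus converge to those of a constant density. In this weak sense, for $0<T<1$,
$$
P(T)\simeq\frac{\hbar_{\rm eff}V_0}{2\pi^{3/2}(V_0-E)}\;\frac{L}{\chi_{\rm cl}}\,e^{-L/\chi_{\rm cl}}\;\frac1{T(1-T)} . \tag{30}
$$
The distribution has two peaks, but no diffusion is involved. Equation (30) is the contribution of samples with one partially transparent barrier and no opaque one.

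### 5.4 Supercritical regime

Let $\eta\to+\infty$ at fixed $s=\tau\int\lambda_b\,d\mu$. From $1-\Phi_q=q(1-q)\lambda+O(\lambda^2)$ and Eq. (23), we get
$$
\tau\Psi(\tfrac12+ik)\to s\,(k^2+\tfrac14).
$$
Equation (17) then gives exactly the moments of the ordinary DMPK distribution [6,7]. Standard 1D localization statistics thus reappear on the upper side of the critical window, without leaving the semi-classical regime.

## 6. Conclusion

We have derived the percolation-Anderson crossover in a 1D red speckle directly from the Schrödinger equation. One function, $\Psi$, determines both the transmission distribution on the critical scale and the decay of its positive moments in the infinite system. It depends on the disorder correlations only through $\sigma$. Table 1 summarizes the changes with respect to the earlier theory.

| Quantity | Independent barriers [3] | This work |
|---|---|---|
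| $\chi$ at $E=V_0$ | $11.3\,\sigma/\sqrt{\hbar_{\rm eff}}$ | $37\,\sigma/\sqrt{\hbar_{\rm eff}}$ |
| $\chi$ for $\eta\gg1$ | $\chi_0$ | $4\chi_0$ |
| First correction below the threshold | $\propto\hbar_{\rm eff}^2$ | $\propto\hbar_{\rm eff}$ |
| Subcritical $P(T)$ | $\propto1/(T\sqrt{1-T})$ | $\propto1/[T(1-T)]$ |

*Table 1. Predictions in the critical window.*

The theorems hold at fixed $\eta$ and give no convergence rate in $\hbar_{\rm eff}$. They do not cover a fixed nonzero $E-V_0$, nor speckles with slowly decaying correlations. We have performed no simulations. Samples several times longer than $\chi$, analyzed with the prefactor in Eq. (22), would provide a direct numerical test.

## Appendix A: Proof of Lemma 2

Let $z_n=\sup_{0\le y\le1}|W(n+y)-W(n)|$. These variables are independent and identically distributed, with Gaussian tails. Integration by parts in each unit cell gives
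$$
|\mathcal E_\Lambda^{(j)}(x)|\le C\sum_{[n,n+1]\subset\Lambda}z_n\,e^{-c(x-n)^2},\qquad j\le3. \tag{A1}
$$
We write $O(h^\infty)$ for a quantity smaller than every power of $h$.

**Good points.** The origin is good for $\Lambda$ if the following conditions hold for *every* $t\in[0,h^{-1/4}]$, with $\mathcal E=\mathcal E_\Lambda$:

- **(G1)** $|\zeta|\le\ell$, and $z_n\le(1+|n|)/h$ for all $n$.
- **(G2)** On $[-\ell,\ell]$, $|\mathcal E|\ge h^{1/10}$ and $|\mathcal E|,|\mathcal E'|,|\mathcal E''|\le\ell$.
- **(G3)** $|D|\ge h^{1/8}$, where $D=\sqrt2\int_{-\ell}^\ell\varphi\,{\rm Re}\,\mathcal E/|\mathcal E|\,dx$.
- **(G4)** $\int_{-y}^yg\le cy^2/4$ for all $y\ge\ell$.

For $\Lambda=\mathbb R$ and the actual value of $t$, each condition holds with a factor of two to spare, with probability $1-o(1)$.

Condition (G1) and the upper bounds in (G2) follow from Gaussian tails. For the lower bound in (G2), use a grid of spacing $h^{1/10}/\ell$. It has $O(\ell^2h^{-1/10})$ points, and each has probability $O(h^{1/5})$ of satisfying $|\mathcal E|<3h^{1/10}$.

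For (G3), $D$ converges to the same integral over $\mathbb R$. This limit is strictly increasing in $\zeta$, since the derivative of its integrand is $\sqrt2\,\varphi^2({\rm Im}\,\mathcal E)^2/|\mathcal E|^3$. It is therefore almost surely nonzero.

For (G4), Markov's inequality at $y=2^n\ell$ and the bound $\langle g\rangle\le C$ give a total failure probability $O(1/\ell)$.

Finally, varying $t$ changes $\mathcal E$ by at most $h^{3/4}|\varphi|$. It changes $\kappa$ by a relative amount $O(h^{1/4})$ and $D$ by $O(h^{1/2})$. The margins absorb these changes, so the origin is good with probability $1-o(1)$.

**Outer regions.** Assume that the origin is good. Use the field $\mathcal E^0$ at $t=0$ as a reference, with momentum $\kappa^0$ and propagator $M^0$. If the field is changed to $\mathcal E^0+e$ while $Y$ is still defined with $\kappa^0$, the generator in Eq. (3) changes by $\Delta\,\mathsf N$, where
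$$
\Delta=-\frac{2(|\mathcal E^0+e|^2-|\mathcal E^0|^2)}{h\kappa^0},\qquad|\Delta|\le C\left(\frac{|e|}h+\frac{|e|^2}{h^{3/2}}\right). \tag{A2}
$$
The new propagator from $\ell$ to $x_+$ is $M^0(x_+,\ell)\,U_+$. Here $U_+$ is the ordered exponential of $\Delta\,M^0(y,\ell)^{-1}\mathsf N\,M^0(y,\ell)$.

We apply this to $e=ht\varphi$ and to $e=\mathcal E_{\Lambda\cap[1,\infty)}-\mathcal E^0$. In both cases, Eq. (A1) and (G1) give $|e(y)|\le Ch^{-1}e^{-cy^2}$ for $y\ge\ell$. By Eq. (4) and (G4), $\|M^0(y,\ell)\|^2\le e^{cy^2/2}$. Hence
$$
\|U_+-1\|\le h^{-C}\int_\ell^\infty e^{-cy^2/2}\,dy=O(h^\infty),
$$
uniformly in $x_+$. In the first case, the same bound holds for $\partial_tU_+$.

Returning from $\kappa^0$ to the perturbed momentum at the endpoints costs matrices $1+O(|e|/\sqrt h)=1+O(h^\infty)$. The left side is treated identically and produces a matrix $U_-$. Part (b) follows from stability.

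**Central region.** By (G2), Eq. (15) holds on $[-\ell,\ell]$ with $\Sigma=O(\ell^3h^{7/10})$. This proves (a). For each $t$, the propagator in the frame $\kappa^0$ is
$$
M^t(x,-\ell)=R(\theta_t(x))+O(h^{1/2}),\qquad \theta_t'=p/h .
$$
Differentiating the equation of motion with respect to $t$ gives, for $M^t=M^t(\ell,-\ell)$,
$$
(M^t)^{-1}\partial_tM^t=-\int_{-\ell}^\ell\frac{4\varphi\,{\rm Re}\,\mathcal E}{\kappa^0}\;M^t(x,-\ell)^{-1}\,\mathsf N\,M^t(x,-\ell)\,dx .
$$
Now $R(-\theta)\mathsf NR(\theta)$ equals $-\mathsf J/2$ plus terms proportional to $e^{\pm2i\theta}$. One integration by parts, using (G2), bounds the oscillating contribution by $O(\ell^2h^{4/5})$. The remaining contribution is $D\mathsf J+O(h^{1/2})$, where $D$ may be evaluated at $t=0$.

Consequently $G(t)=U_+M^tU_-$ is within $O(h^{1/2})$ of a rotation, and
$$
G^{-1}\partial_tG=D\,\mathsf J+O(h^{1/2}). \tag{A3}
$$

**Averaging.** Fix any unit vector $v$. By Eq. (A3) and (G3), the direction of $G(t)v$ turns at the speed $|D|\,[1+O(h^{3/8})]$. Over the range of $t$ it makes at least of order $h^{-1/8}$ turns. By (G1), the conditional density of $t$ is constant up to a factor $1+o(1)$. The direction of $G(t)v$ therefore has density $[1+o(1)]/2\pi$, uniformly on the circle and in $v$. Also, $\|G(t)v\|=1+o(1)$.

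It follows that, for any $M_1,M_2\in SL_2(\mathbb R)$ independent of $t$,
$$
\big\langle\|M_2G(t)M_1v\|^{-2q}\big\rangle_t=[1+o(1)]\,\Phi_q(M_2)\,\|M_1v\|^{-2q}.
$$
Up to the endpoint matrices, $M_\Lambda(x_+,x_-)=M^0(x_+,\ell)\,G(t)\,M^0(-\ell,x_-)$. Averaging over $v$ and using (b) proves (c). ∎

## Appendix B: Proof of Theorem 2

We first find the decay rate of $F_h(L)$ for real $q\in(0,1)$. The idea is to cut the sample repeatedly with Lemma 2, while controlling the places where it cannot be cut. Every $o(1)$ below is uniform in $L$.

### B.1 Cutting sites

Fix a large constant $\tau$, and let $B$ be the multiple of four nearest to $\tau/\sqrt h$. Introduce the sites $x_j=jB$ and the segments $I_j=[x_j-B/2,x_j+B/2]$. Each site has its own variables $\zeta_j$ and $t_j$, as in Sec. 3.2.

Let $Z_j=B^{-1}\sum z_n^2$, where the sum runs over the cells of $I_j$. Since $z_n^2$ has an exponential moment, there is a constant $C_1$, independent of $\tau$ and $h$, such that
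$$
{\rm Prob}(Z_j>C_1n/2)\le e^{-Bn},\qquad n\ge1 .
$$

Call $I_j$ *regular* if the following holds for every $t_j$. First, $Z_j\le C_1$ and $|\zeta_j|\le\ell$. Second, the field $\mathcal E_{I_j}$ satisfies (G2), (G3), and (G4) for $y\le B/4$, centered at $x_j$ and with a factor $3/2$ to spare.

Regularity depends only on the noise in $I_j$, and not on $t_j$. It has probability $1-o(1)$. This follows from Appendix A, since with high probability $\mathcal E_{I_j}-\mathcal E=O(h^\infty)$ within a distance $B/4$ of $x_j$.

Set $r_j=0$ if $I_j$ is regular, and $r_j=\max(1,\lceil Z_j/C_1\rceil)$ otherwise. The $r_j$ are independent, and ${\rm Prob}(r_j\ge n)\le\epsilon^n$ for $n\ge1$, with $\epsilon=o(1)$. We say that segment $i$ *spoils* site $j$ if $|i-j|<r_i$. A site spoiled by no segment is *free*.

*A free site $x_j$ is good for every $\Lambda\supset I_j$.* Indeed, freeness implies that $I_j$ is regular and that $Z_i\le C_1\max(1,|i-j|)$ for all $i$. This gives (G1). By Eq. (A1), $\mathcal E_\Lambda-\mathcal E_{I_j}$ and its derivatives are $O(h^\infty)$ within a distance $B/4$ of $x_j$. This gives (G2), (G3), and (G4) for $y\le B/4$. For $y>B/4$, we use $\kappa\ge\sqrt{2h}$, Eq. (A1) and the Cauchy-Schwarz inequality:
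$$
\int_{x_j-y}^{x_j+y}g\le\frac C{\sqrt h}\,y\sqrt{\frac yB}\le\frac{C'y^2}{\tau}.
$$
The constant $C'$ is independent of $\tau$, so (G4) holds once $\tau$ is large enough.

*Long runs of spoiled sites are rare.* Segment $i$ spoils at most $2r_i$ sites. If $i$ lies at a distance $l\ge1$ from $\{1,\dots,m\}$, it spoils at most $(r_i-l)_+$ sites of this set. For any fixed $a>0$,
$$
\langle e^{2ar_i}\rangle=1+o(1),\qquad\prod_{l\ge1}\langle e^{a(r_i-l)_+}\rangle=1+o(1).
$$
Markov's inequality bounds the probability that all $m$ sites are spoiled by $2^me^{-am}$, for small $h$. Since $a$ is arbitrary,
$$
{\rm Prob}(\text{sites }1,\dots,m\text{ are all spoiled})\le\epsilon_1^m,\qquad\epsilon_1=o(1). \tag{B1}
$$

Finally, define
$$
X_j=\Phi_q\big(M_{[x_j+1,\,x_{j+1}]}(x_{j+1}-\ell,\,x_j+\ell)\big),\qquad\beta_h=\langle X_j\rangle .
$$
The $X_j$ are independent. Both ends of a block are free with probability $1-o(1)$. Lemma 2(b), applied at each end, and Theorem 1 therefore give
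$$
\beta_h\to\beta=e^{-\tau\Psi(q)} . \tag{B2}
$$

### B.2 Upper bound

Let $f(L)=\langle\Phi_q(M_{[1,\infty)}(L,\ell))\rangle$ and $n=\lfloor(L-\ell)/B\rfloor$. We decompose the average according to the first free site $m\in\{1,\dots,n\}$.

If $m$ is free, no segment $i\ge m$ can spoil a site $j<m$. The event that $m$ is the first free site is thus the intersection of "$m$ is free" with
$$
\mathcal B_m=\{\text{sites }1,\dots,m-1\text{ are all spoiled by segments }i<m\}.
$$
Neither event depends on $t_m$, so Lemma 2(c) applies at $x_m$. After applying it, we drop the condition that $m$ is free.

The right factor depends only on the noise beyond $x_m+1$. It is independent of $\mathcal B_m$ and of the left factor, and its mean is $f(L-mB)$. The left factor has mean $\beta_h$ if $m=1$, and is at most one otherwise. With Eq. (B1), we obtain
$$
f(L)\le[1+o(1)]\Big[\beta_hf(L-B)+\sum_{m=2}^n\epsilon_1^{m-1}f(L-mB)\Big]+\epsilon_1^n . \tag{B3}
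$$
The last term covers the case in which no site is free.

Fix $\beta'\in(\beta,1)$. For small $h$, induction on $n$, starting from $f\le1$, gives $f(L)\le\beta'^n$. The same decomposition bounds $F_h(L)$ by the right side of Eq. (B3), with $\beta_h$ replaced by one. Hence
$$
F_h(L)\le C\beta'^n . \tag{B4}
$$

### B.3 Lower bound

Restrict the average to the following event: $I_1,\dots,I_n$ are regular, and $r_i\le{\rm dist}(i,\{1,\dots,n\})$ for all other $i$. The second condition is independent of the noise in $I_1\cup\dots\cup I_n$, and has probability at least $1/2$.

On this event all $n$ sites are free, and the event depends on none of $t_1,\dots,t_n$. We apply Lemma 2(c) successively at $x_1,\dots,x_n$. Each factor that is split off is independent of the later $t_j$, and the remaining noise interval always contains the next segment.

The two end pieces have length at most $B$. By Eqs. (4) and (A1), their contribution is bounded below by a constant $c_h>0$ independent of $L$. Therefore
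$$
F_h(L)\ge\frac{c_h}2\,[1-o(1)]^n\Big\langle\prod_{j=1}^{n-1}X_j\;\prod_{j=1}^n1_{\{I_j\text{ regular}\}}\Big\rangle . \tag{B5}
$$

Reweight the probability by $\prod_j(X_j/\beta_h)$. The noises in the different intervals $[x_j,x_{j+1}]$ remain independent. Since $X_j\le1$, each segment is now irregular with probability at most $\epsilon_2=\epsilon/\beta_h^2=o(1)$. Its regularity is independent of that of all segments other than its two neighbors.

We use the Lovász local lemma [20] in the following form. Suppose that each of $n$ events is independent of the family of all but two of the others, and has probability at most $x(1-x)^2$. Then none of them occurs with probability at least $(1-x)^n$. Taking $x=2\epsilon_2$, the average in Eq. (B5) is at least $\beta_h^{n-1}(1-2\epsilon_2)^n$.

Combining this with Eqs. (B2) and (B4), and using $\sqrt hB\to\tau$, we conclude that the upper and lower limits of $-\ln F_h(L)/(\sqrt hL)$ as $L\to\infty$ both tend to $\Psi(q)$.

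### B.4 Moments of the transmission

We have $\|M\|^{-2}\le T\le4\|M\|^{-2}$. We also have $\|M\|\,|\cos(\theta-\theta_0)|\le\|Mv_\theta\|\le\|M\|$ for a suitable $\theta_0$. For $q<1/2$ the function $|\cos\theta|^{-2q}$ is integrable, so $\Phi_q/T^q$ is bounded above and below by positive constants. This proves Eq. (18) for $q<1/2$.

Now let $q\ge1/2$, and take $0<q_1<q_2<1/2$. The inequality $T^q\le T^{q_2}$ gives
$$
\liminf_{h\to0}\frac{\gamma_q^-}{\sqrt h}\ge\Psi(q_2).
$$
Convexity of $\ln\langle T^q\rangle$ in $q$ gives
$$
\limsup_{h\to0}\frac{\gamma_q^+}{\sqrt h}\le\Psi(q_2)+(q-q_2)\,\frac{\Psi(q_2)-\Psi(q_1)}{q_2-q_1}.
$$
Let $q_1,q_2\to1/2$. By symmetry $\Psi'(1/2)=0$, so both bounds tend to $\Psi(1/2)$.

Finally, leads of fixed momentum $p_0$ multiply $M$ at each end by ${\rm diag}\big((p_0/\kappa)^{\pm1/2},(p_0/\kappa)^{\mp1/2}\big)$. This changes $T$ by a random factor whose positive and negative moments are all bounded uniformly in $L$, at fixed $h$. Hölder's inequality with exponent tending to one, together with the continuity of $\Psi(\min(q,\frac12))$, shows that Eq. (18) is unchanged. ∎
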